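\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\stab}{STAB}
\DeclareMathOperator{\ass}{Ass}

\begin{document}

\title[Integer decomposition for hereditarily $t$-perfect graphs]{Integer Decomposition and Powers of Cover Ideals of Hereditarily $t$-Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shepherd conjectured that the stable set polytope of a $t$-perfect graph has the integer decomposition property, and this is known to fail in general. We prove it for every graph all of whose subgraphs are $t$-perfect. As a consequence, we determine the weighted chromatic numbers of these graphs and a minimal primary decomposition of every power of their cover ideals.
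\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple graph on the vertex set $\{1,\ldots,r\}$, and let $\stab(G)$ be the convex hull of the incidence vectors of its stable sets. Following Chv\'atal \cite{Ch}, one calls $G$ {\it $t$-perfect} if $\stab(G)$ is defined by the inequalities
$$0\leqslant \xi_v\leqslant 1,\qquad \xi_u+\xi_v\leqslant 1,\qquad \sum_{v\in V(C)}\xi_v\leqslant \frac{|C|-1}{2},$$
taken over all vertices $v$, edges $uv$ and odd cycles $C$, respectively. A lattice polytope $P$ has the {\it integer decomposition property} if, for all $m\geqslant 1$, every lattice point of $mP$ is a sum of $m$ lattice points of $P$. For $P=\stab(G)$, this means that every weighted chromatic number of $G$ is obtained by rounding up its fractional relaxation.

Shepherd conjectured that $\stab(G)$ has this property whenever $G$ is $t$-perfect. Kilakos and Marcotte \cite{KM} confirmed it for series-parallel graphs. Laurent and Seymour then found a counterexample: the complement of the line graph of the prism is $t$-perfect but not $3$-colourable (see \cite[Chapter 68]{S2}). Later, Benchetrit \cite{Be} proved the conjecture for claw-free graphs. For arbitrary $t$-perfect graphs, even a constant bound on the chromatic number was found only recently \cite{CCDOT,NW}.

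We call $G$ {\it hereditarily $t$-perfect} if all its subgraphs, induced or not, are $t$-perfect. This class contains the series-parallel graphs and, more generally, the graphs with no odd $K_4$. Gerards and Shepherd \cite{GS} characterized its members and showed that they are $3$-colourable. Schrijver \cite{S1} proved that for these graphs the system above is totally dual integral. To our knowledge, the corresponding question on integer decomposition has remained open.

\medskip
\noindent{\bf Problem 1}. Does Shepherd's conjecture hold for hereditarily $t$-perfect graphs?
\medskip

There is a related algebraic question. Let $R=K[x_1,\ldots,x_r]$ with $K$ a field, and put $\p_H=(x_v\mid v\in V(H))$ for a subgraph $H$. The {\it cover ideal} of $G$ is $J(G)=\bigcap_{e\in E(G)}\p_e$. It is normal if $G$ is perfect \cite{V}. Francisco, H\`a and Van Tuyl \cite{FHV} showed that the associated primes of $J(G)^2$ correspond to the edges and the induced odd cycles of $G$. Higher powers are much less regular, and their associated primes need not even persist \cite{KSS}.

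\medskip
\noindent{\bf Problem 2}. Describe all powers of $J(G)$ when $G$ is hereditarily $t$-perfect.
\medskip

We solve both problems. Our main result answers the first one affirmatively.

\medskip
\noindent{\bf Theorem \ref{T1}}. {\it If $G$ is hereditarily $t$-perfect, then $\stab(G)$ has the integer decomposition property.}
\medskip

Hence the conjecture holds in every class of $t$-perfect graphs that is closed under taking subgraphs. For the second problem we obtain an explicit formula.

\medskip
\noindent{\bf Theorem \ref{T2}}. {\it Let $G$ be hereditarily $t$-perfect with at least one edge. Then, for all $m\geqslant1$,
$$J(G)^m=\bigcap_{e\in E(G)}\p_e^{\,m}\ \cap\ \bigcap_{C}\p_C^{\,m(|C|+1)/2},$$
where $C$ runs over the induced odd cycles of $G$. This primary decomposition is minimal for $m\geqslant 2$.}
\medskip

In particular, $J(G)$ is normal and its associated primes stabilize by the second power. Conversely, the formula holds for all subgraphs of $G$ only if $G$ is hereditarily $t$-perfect (Corollary \ref{C2}).

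The proof starts from two known techniques. One is to colour vertices by intervals of $\Z/m\Z$, using Minty's potential argument \cite{Mi} as in the work of Gerards \cite{G1} and Seb\H{o} \cite{Se}. The other is to glue colourings along two-vertex cuts, as in \cite{KM}. Combined with theorems of Gerards \cite{G2,G3}, they handle the graphs with no odd $K_4$.

The difficulty lies in the graphs that do contain an odd $K_4$, where colourings by intervals need not exist (Example \ref{E1}). The structure theorem of \cite{GS} reduces these graphs to three families. The main one consists of {\it pads}, which are even cycles with chords inside one colour class; the even cycle is called the {\it rim}. We attach a winding number to each cycle of a pad, and prove under connectivity assumptions that only the rim winds more than once (Theorem \ref{T0}). So a single linear inequality guarantees a colouring by intervals. When it fails, one particular stable set has weight at least $1$ in a fractional colouring, and we can remove it.

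Here is an outline. Section 1 fixes notation and states the results that we quote. Section 2 gives three ways to construct colourings, and Section 3 studies winding numbers in pads. Theorem \ref{T1} is proved in Section 4. Section 5 treats cover ideals and the converse.

\section{Preliminary}

Graphs are finite and simple, $|H|$ is the number of edges of a path or cycle $H$, and $[m]=\{1,\ldots,m\}$. A {\it branch vertex} is a vertex of degree at least $3$. A {\it thread} is a path between two branch vertices whose inner vertices have degree $2$. Two threads are {\it parallel} if they have the same ends.

\subsection{Colourings and slack}

Let $m\geqslant1$ and let $w\colon V(G)\to\N$ be a weight. An {\it $m$-colouring} of $w$ is a family of sets $A_v\subseteq[m]$ with $|A_v|=w(v)$ such that $A_u\cap A_v=\emptyset$ for all edges $uv$. A {\it fractional $m$-colouring} of $w$ assigns a real {\it mass} $\lambda_S\geqslant0$ to each stable set $S$ so that $\sum_S\lambda_S=m$ and $\sum_{S\ni v}\lambda_S=w(v)$ for all $v$.

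The {\it slack} of an edge is $s(uv)=m-w(u)-w(v)$, and $s(H)$ denotes the total slack of the edges of a subgraph $H$. In any fractional $m$-colouring,
\begin{equation}\label{slack}
s(H)=\sum_S\lambda_S\cdot\#\{e\in E(H)\mid e\cap S=\emptyset\}.
\end{equation}

\begin{defn}
A weight $w$ is {\it $m$-admissible} if $w(v)\leqslant m$ for all vertices $v$, $s(e)\geqslant0$ for all edges $e$, and $s(C)\geqslant m$ for all odd cycles $C$. The graph $G$ is {\it roundable} if, for every $m$, every $m$-admissible weight has an $m$-colouring.
\end{defn}

Since $s(C)=m|C|-2\sum_{v\in V(C)}w(v)$, a weight $w$ is $m$-admissible exactly when $w/m$ satisfies the inequalities in the Introduction. Thus $G$ is $t$-perfect if and only if every admissible weight has a fractional colouring. Likewise, $G$ is roundable if and only if it is $t$-perfect and $\stab(G)$ has the integer decomposition property.

\subsection{Subdivisions of $K_4$}

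An {\it odd $K_4$} is a subdivision of $K_4$ in which all four triangles have become odd cycles. It is {\it good} if two disjoint edges of $K_4$ are not subdivided and the other four have become even paths. Otherwise it is {\it bad}. In particular, a subdivision of $K_4$ is a bad $K_4$ in each of the following cases:
\begin{enumerate}
\item[(B1)] all six paths are odd;
\item[(B2)] exactly three paths are odd, and they come from a triangle;
\item[(B3)] exactly two paths are odd, they are disjoint, and one of them has length at least $3$.
\end{enumerate}

\begin{lem}[\cite{GS}; see also \cite{S1}]\label{GS1}
\begin{enumerate}
\item A graph is hereditarily $t$-perfect if and only if it has no bad $K_4$ as a subgraph.
\item If $G$ is $t$-perfect and the neighbours of $v$ form a stable set, then contracting all edges at $v$ gives a $t$-perfect graph.
\end{enumerate}
\end{lem}

Applying (2) to subgraphs, we see that hereditary $t$-perfection is preserved when we contract the two edges at a vertex of degree $2$ whose neighbours are nonadjacent.

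The following three families were introduced in \cite{GS}.

An {\it odd $P_9$} consists of a cycle $y_0y_1\cdots y_5$ of length $6$ and three disjoint even paths, with new inner vertices, joining $y_i$ to $y_{i+3}$ for $i=0,1,2$.

A {\it pad} consists of an even cycle, its {\it rim}, with colour classes $U$ and $W$, together with some edges having both ends in $U$.

A {\it book} is built from an edge $h_1h_2$ and a vertex $c$ as follows. Add an even $c$--$h_1$ path, an even $c$--$h_2$ path, and some even $h_1$--$h_2$ paths, which we call {\it pages}. All these paths have new inner vertices. On each page choose a nonempty set of inner vertices at even distance from $h_1$, and join each of them to $c$ by an edge. A book with one page is a pad.

\begin{lem}[Structure theorem of \cite{GS}]\label{GS2}
Let $G$ be a subdivision of a simple $3$-connected graph. If $G$ contains an odd $K_4$ but no bad $K_4$, then $G$ is an odd $P_9$, a pad or a book.
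\end{lem}

\subsection{Orientations}

An {\it odd $K_3^2$} is a graph obtained from a cycle by choosing three edges and replacing each of them with two internally disjoint paths of different parities.

\begin{lem}[Gerards]\label{Ge}
Assume that $G$ contains no odd $K_4$.
\begin{enumerate}
\item {\rm(\cite{G3})} If $G$ contains no odd $K_3^2$, then $G$ has an orientation in which the numbers of forward and backward edges on each cycle differ by at most $1$.
\item {\rm(\cite[Chapter 3]{G2})} If $G$ is a subdivision of a $3$-connected loopless multigraph with at least four vertices, and any two parallel threads have different parities, then $G$ contains no odd $K_3^2$.
\end{enumerate}
\end{lem}

Part (2) is stated in \cite{G2} for signed graphs: if there is no odd $K_4$ and no $1$- or $2$-split, then there is no odd $K_3^2$, unless the signed graph is $K_3^2$ itself. We apply it to the multigraph of threads, signed by parity.

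\section{Constructions of colourings}

In this section $w$ is an $m$-admissible weight on $G$.

A {\it winding function} is a homomorphism $\omega$ from the integral cycle space of $G$ to $\Z$ such that $\omega(C)\equiv|C|\pmod 2$ for every oriented cycle $C$. The first lemma is a weighted form of Minty's argument \cite{Mi}.

\begin{lem}\label{circ}
If $\omega$ is a winding function and $s(C)\geqslant m|\omega(C)|$ for all cycles $C$, then $w$ has an $m$-colouring. In particular, $G$ is roundable if $|\omega(C)|\leqslant1$ for all cycles $C$.
\end{lem}

\begin{proof}
There are integers $\sigma(u,v)=-\sigma(v,u)$, for $uv\in E(G)$, whose sum along each oriented cycle $C$ is $\omega(C)$. Indeed, choose values $\pm1$ on a spanning forest; the fundamental cycles determine the others. By the parity condition, all $\sigma(u,v)$ are odd.

Replace each edge by two opposite arcs, and give $(u,v)$ the integer length
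$$\ell(u,v)=\frac{m(\sigma(u,v)+1)}{2}-w(v).$$
A directed $2$-cycle has length $s(uv)\geqslant0$. Any other directed cycle $C$ has length $(m\omega(C)+s(C))/2\geqslant0$. Hence there are integers $a_v$ with $a_v-a_u\leqslant\ell(u,v)$ on all arcs. If $\sigma(u,v)=2k+1$, this gives
$$km+w(u)\leqslant a_v-a_u\leqslant(k+1)m-w(v).$$
So the sets $\{a_v,\ldots,a_v+w(v)-1\}$, read modulo $m$, form an $m$-colouring.
\end{proof}

By Lemmas \ref{Ge}(1) and \ref{circ}, a graph with no odd $K_4$ and no odd $K_3^2$ is roundable. Intervals do not suffice once an odd $K_4$ is present.

\begin{exm}\label{E1}
In the complete graph on $a,b,c,d$, subdivide once each edge other than $ab$ and $cd$. This gives a good odd $K_4$, on which the constant weight $2$ is $5$-admissible. A colouring by intervals of $\Z/5\Z$ would be a homomorphism to the $5$-cycle. It would send both $c$ and $d$ to the vertex opposite to the image of $ab$, which is impossible.
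\end{exm}

Next we control the relative position of two colour sets. Fix distinct vertices $u,v$ and a subgraph $H$ containing them.

\begin{defn}
An integer $d$ is {\it compatible with $H$} if $d\equiv w(u)+w(v)\pmod2$,
$$|w(u)-w(v)|\leqslant d\leqslant m-|m-w(u)-w(v)|,$$
and every $u$--$v$ path $P$ in $H$ satisfies
\begin{equation}\label{path}
d\leqslant s(P)\ \text{ if $P$ is even},\qquad m-d\leqslant s(P)\ \text{ if $P$ is odd}.
\end{equation}
\end{defn}

For any subsets $A_u,A_v$ of $[m]$ of sizes $w(u),w(v)$, the number $d=|A_u\sd A_v|$ satisfies the first two conditions. It determines the pair $(A_u,A_v)$ up to a permutation of $[m]$.

A stable set that meets every edge of a path alternates along it. So, by (\ref{slack}), in a fractional colouring the mass $d$ of the sets containing exactly one of $u,v$ satisfies (\ref{path}). In particular, $|A_u\sd A_v|$ is compatible with $H$ in every colouring of $H$.

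Let $Z$ be the $5$-cycle formed by the paths $Z_0=upv$ and $Z_1=uqq'v$, where $p,q,q'$ are new vertices. Given $d$, extend $w$ to $H\cup Z$ by
\begin{equation}\label{gadget}
\begin{gathered}
w(p)=m-\frac{w(u)+w(v)+d}{2},\\
w(q)=m-w(u),\qquad w(q')=\frac{w(u)-w(v)+d}{2}.
\end{gathered}
\end{equation}

\begin{lem}\label{pin}
\begin{enumerate}
\item Some integer is compatible with $H$.
\item If $d$ is compatible with $H$, then {\rm(\ref{gadget})} gives an $m$-admissible weight on $H\cup Z$ with $s(Z_0)=d$, $s(Z_1)=m-d$ and $s(uq)=0$. Every colouring of $Z_0$ has $|A_u\sd A_v|\leqslant d$, and every colouring of $Z_1$ has $|A_u\sd A_v|\geqslant d$.
\item Let $H$ be connected and bipartite. Any sets $A_u,A_v\subseteq[m]$ of sizes $w(u),w(v)$ with $|A_u\sd A_v|$ compatible with $H$ extend to a colouring of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All the bounds imposed on $d$ are congruent to $w(u)+w(v)$ modulo $2$. It therefore suffices to compare each lower bound with each upper bound. Let $P$ be an even and $Q$ an odd $u$--$v$ path. Taking alternating sums of slacks, we get
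$$s(P)\geqslant|w(u)-w(v)|\quad\text{and}\quad s(Q)\geqslant|m-w(u)-w(v)|.$$
Also $s(P)+s(Q)\geqslant m$, because $P\cup Q$ contains an odd cycle. The remaining comparison follows from $0\leqslant w(u),w(v)\leqslant m$.

(2) The new weights are integers in $[0,m]$. The edges $up$ and $pv$ have slacks $(d\mp(w(u)-w(v)))/2$. The edges $uq$, $qq'$ and $q'v$ have slacks
$$0,\qquad \frac{w(u)+w(v)-d}{2},\qquad m-\frac{w(u)+w(v)+d}{2}.$$
These numbers are nonnegative and have the stated sums. A new odd cycle is either $Z$, or $Z_0$ together with an odd path of $H$, or $Z_1$ together with an even path of $H$. In each case its slack is at least $m$. The last assertion is (\ref{path}) for $Z_0$ and $Z_1$.

(3) One of $Z_0,Z_1$ differs in parity from all $u$--$v$ paths of $H$; let $e$ be an edge of it. A cycle of $H\cup Z$ is odd exactly when it contains $e$. So the coefficient of $e$ is a winding function, and $H\cup Z$ is roundable by Lemma \ref{circ}. Apply (2) with $d=|A_u\sd A_v|$ and permute the colours.
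\end{proof}

The third construction lowers $m$.

\begin{lem}\label{peel}
Let $m\geqslant2$, and assume that every $(m-1)$-admissible weight on $G$ has an $(m-1)$-colouring. Suppose that, in some fractional $m$-colouring of $w$, the subsets of a stable set $T$ have total mass at least $1$. Then $w$ has an $m$-colouring.
\end{lem}

\begin{proof}
Let $w'$ be obtained by decreasing each positive weight on $T$ by $1$. Remove mass $1$ from the subsets of $T$. What remains has mass $m-1$ and covers each vertex $v$ at least $w'(v)$ times. Hence $w'$ is $(m-1)$-admissible. Colour $w'$, and give colour $m$ to the vertices whose weight was decreased.
\end{proof}

\section{Winding numbers in pads}

Gluing along two-vertex cuts forces us to allow long chords. Throughout this section, $G$ consists of an oriented even cycle $\Omega$ with colour classes $U$ and $W$, together with some odd paths called {\it chords}. Each chord has both ends in $U$, and its inner vertices lie neither on $\Omega$ nor on another chord.

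For $x,y\in U$, let $[x,y]$ be the subpath of $\Omega$ from $x$ forward to $y$, with $[x,x]=\{x\}$. We call it an {\it arc}, and use round brackets to exclude ends. We assume the following.
\begin{enumerate}
\item[(P1)] $G$ is hereditarily $t$-perfect.
\item[(P2)] If $x\neq y$ are ends of chords, and both $(x,y)$ and $(y,x)$ contain ends of chords, then some chord joins $(x,y)$ to $(y,x)$.
\item[(P3)] If $xy$ is a chord of length $1$, then some chord joins $(x,y)$ to $(y,x)$.
\end{enumerate}

Given at least four disjoint arcs, we may keep some chords joining distinct arcs, at most one for each pair, delete the other chords, and contract each arc to a vertex. By the remark after Lemma \ref{GS1}, the result contains no bad $K_4$.

\begin{defn}
A {\it square} consists of disjoint arcs $P_1,P_2,P_3,P_4$, in this cyclic order, and chords $e_i$ joining $P_i$ to $P_{i+1}$ for $i\in\Z/4\Z$. Let $a_i$ and $b_i$ be the ends of $e_{i-1}$ and $e_i$ on $P_i$. We always shrink $P_i$ so that its ends are $a_i$ and $b_i$. We call $P_i$ {\it straight} if $P_i=[a_i,b_i]$, which includes the case $a_i=b_i$, and {\it twisted} otherwise.
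\end{defn}

\begin{lem}\label{twist}
No square has a twisted arc.
\end{lem}

\begin{proof}
First suppose that two consecutive arcs, say $P_1$ and $P_2$, are twisted. Contract $P_3$ and $P_4$ to vertices $p_3$ and $p_4$. We find a subdivision of $K_4$ with branch vertices $a_1,b_2,a_2,p_3$. Its odd paths are $P_1\cup e_1$ and $e_2$. Its even paths are $[a_1,b_2]$, $P_2$, $[a_2,p_3]$ and $e_3\cup e_4$. It is bad by (B3), a contradiction.

Now suppose that there is a square with $P_2$ twisted, and choose one with $|P_1|+|P_3|$ minimal. We have just seen that $P_1$ and $P_3$ are straight. By (P2), a chord $f$ joins some $x\in(b_3,a_1)$ to some $y\in(a_1,b_3)$.

If $y\in(a_1,b_1]$, replace $e_4$ by $f$. This gives a square whose first arc is $[y,b_1]$ and whose fourth arc lies in $(b_3,a_1)$. The arcs $P_2,P_3$ are unchanged, so this contradicts minimality. If $y\in[a_3,b_3)$, replacing $e_3$ by $f$ gives the same contradiction. Hence $y\in(b_1,a_3)$.

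Contract $P_1$ and $P_3$ to $p_1$ and $p_3$. Contract an arc in $(b_3,a_1)$ containing $P_4$ and $x$ to $p_4$. In $(b_1,a_3)$, choose disjoint arcs containing $b_2$ and $a_2$, one of which contains $y$, and contract them to $b$ and $a$. The cyclic order is now $p_1,b,a,p_3,p_4$. By symmetry we may assume that $f$ joins $p_4$ to $b$.

The odd paths $e_2,e_3,f$ join the vertices $b,p_3,p_4$ in pairs. The even paths $[b,a]$, $[a,p_3]$ and $e_1\cup e_4$ join $a$ to these three vertices. This is a bad $K_4$ by (B2), a contradiction.
\end{proof}

\begin{lem}\label{square}
$G$ contains no square.
\end{lem}

\begin{proof}
By Lemma \ref{twist}, all arcs of all squares are straight. For $i=1,2$, an {\it $i$-diagonal} of a square is a chord joining $(b_{i-1},a_{i+1})$ to $(b_{i+1},a_{i-1})$.

\medskip
{\it Claim $1$}: The ends of an $i$-diagonal lie on $P_i$ and $P_{i+2}$.

Otherwise, by symmetry, a $2$-diagonal $f$ has an end $x\in(b_1,a_2)$. Replacing $e_4$ by $f$ gives a square whose first arc $[b_1,x]$ is twisted. This contradicts Lemma \ref{twist}.

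\medskip
{\it Claim $2$}: If a square has no $1$-diagonal, then there is a square with smaller $|P_2|+|P_4|$ for which every old $2$-diagonal is still a $2$-diagonal.

By (P2), a chord $f$ joins $(b_2,a_4)$ to some $y\in(a_4,b_2)$. As $f$ is not a $1$-diagonal, $y$ lies in $[a_2,b_2)$ or in $(a_4,b_4]$. Replace $e_2$ by $f$ in the first case, and $e_3$ by $f$ in the second. One of $P_2,P_4$ becomes shorter, while the other one and $P_1$ are unchanged. The new third arc lies in the old interval $(b_2,a_4)$. So the new first and third arcs still separate the old $P_2$ from the old $P_4$ on $\Omega$. By Claim 1, every old $2$-diagonal remains a $2$-diagonal.

\medskip
Suppose that a square exists. Repeating Claim 2 gives one with a $1$-diagonal, which becomes a $2$-diagonal after we shift the indices. Repeating Claim 2 again gives a square with diagonals of both kinds. By Claim 1, its four arcs are pairwise joined by chords. Contracting the arcs yields a bad $K_4$ by (B1), a contradiction.
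\end{proof}

A chord forms two odd cycles with $\Omega$, which we call its {\it caps}. Orient them to agree with $\Omega$, so that their sum is $\Omega$. The cycle $\Omega$ and one cap of each chord form a basis of the integral cycle space. Hence there is a unique winding function $\omega$ with
$$\omega(\Omega)=2\quad\text{and}\quad\omega(C)=1\ \text{ for every cap } C.$$

\begin{thm}\label{T0}
Under assumptions {\rm(P1)--(P3)}, every cycle $D\neq\Omega$ satisfies $|\omega(D)|\leqslant1$.
\end{thm}

\begin{proof}
Let $D$ be a counterexample containing the least number $n$ of chords. A cycle with one chord is a cap, so $n\geqslant2$. The intersection $D\cap\Omega$ consists of $n$ disjoint arcs. We call them {\it pieces} and label them by $\Z/n\Z$ in their order along $D$. The $n$ even paths of $\Omega$ between successive pieces are called {\it gaps}.

A gap $Q$ splits $D$ as a sum $D_1+D_2$ of two oriented cycles that traverse $Q$ in opposite directions. Each $D_i$ contains between $1$ and $n-1$ chords, so $|\omega(D_i)|\leqslant1$. Since $|\omega(D)|\geqslant2$, we get $\omega(D_1)=\omega(D_2)=\pm1$. Thus each $D_i$ is odd and contains an odd number of chords. It follows that $n$ is even, and that every gap joins pieces whose labels have different parities.

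If $n=2$, then $D_1$ and $D_2$ are caps, and exactly one of them is oriented like $\Omega$. This gives $\omega(D)=0$. Hence $n\geqslant4$.

The gaps are the edges of a Hamiltonian cycle $\Gamma$ on $\Z/n\Z$, which records the order of the pieces along $\Omega$. We say that two gaps {\it cross} if their four labels are distinct and interleave in $\Z/n\Z$. Two crossing gaps form an odd $K_4$ with $D$, and it is good by (P1). Since gaps are even, two opposite paths of this $K_4$ lying in $D$ are single edges. Therefore
\begin{equation}\label{cross}
\text{a gap that crosses $\{i,j\}$ is $\{i+1,j+1\}$ or $\{i-1,j-1\}$.}
\end{equation}

Suppose that no two gaps cross. Then every gap joins consecutive labels, because deleting the ends of an edge of $\Gamma$ leaves a path through all other labels. So the pieces have the same cyclic order on $\Omega$ as on $D$, up to reversal. The pieces $0,1,2$ and an arc spanning the remaining pieces then form a square, contrary to Lemma \ref{square}.

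Hence there are crossing gaps $\{i,j\}$ and $\{i+1,j+1\}$. The cyclic intervals
$$X=\{i+2,\ldots,j-1\},\qquad Y=\{j+2,\ldots,i-1\}$$
have odd size, so they are nonempty. By (\ref{cross}), no gap joins $X$ to $i$ or $j+1$, and no gap joins $Y$ to $j$ or $i+1$. There are two cases.

\medskip
{\it Case $1$}: No gap joins $X$ to $Y$. At least two edges of $\Gamma$ leave each of $X$ and $Y$, and each of $i,i+1,j,j+1$ has just one further edge in $\Gamma$. Thus $\Gamma$ visits the labels in the order
$$X,\quad i+1,\ j+1,\quad Y,\quad i,\ j,$$
where $X$ and $Y$ are each traversed in some order. Take the four arcs spanning these four groups of pieces. The chords of $D$ between the pieces $i+2$ and $i+1$, $j+1$ and $j+2$, $i-1$ and $i$, and $j$ and $j-1$ complete a square. This is impossible.

\medskip
{\it Case $2$}: Some gap joins $X$ to $Y$. It crosses both chosen gaps. By (\ref{cross}), it equals both $\{j-1,i-1\}$ and $\{i+2,j+2\}$. Hence $n=6$, and $\{0,3\},\{1,4\},\{2,5\}$ are gaps. Let $y_k$ be the end of one of these three gaps in piece $k$. The three good odd $K_4$'s show that $y_ky_{k+1}$ is an edge of $D$ for every $k$. So $D$ is the $6$-cycle $y_0y_1\cdots y_5$.

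The other three gaps join consecutive labels. After relabelling, we may assume that the cyclic order on $\Omega$ is
$$y_0,\ y_1,\ y_4,\ y_5,\ y_2,\ y_3.$$
By (P3), a chord $f$ joins some $x\in(y_0,y_1)$ to some $y\in(y_1,y_0)$. The substitution $y_k\mapsto y_{1-k}$ reverses this cyclic order, so we may assume that $y\in(y_5,y_0)$.

If $y\in(y_2,y_0)$, take the arcs $[y_0,x]$, $[y_1,y_4]$, $[y_5,y_2]$ and the arc in $(y_2,y_0)$ between $y_3$ and $y$. With the chords $y_0y_1$, $y_4y_5$, $y_2y_3$ and $f$, they form a square. This is impossible.

If $y\in(y_5,y_2]$, there is a subdivision of $K_4$ with branch vertices $y_1,y_4,y_5,y$. Its odd paths are $y_4y_5$ and $[x,y_1]\cup f$. Its even paths are
$$[y_1,y_4],\qquad[y_5,y],\qquad y_5y_0y_1,\qquad[y,y_2]\cup y_2y_3y_4.$$
It is bad by (B3). This final contradiction proves the theorem.
\end{proof}

\section{The integer decomposition property}

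Let $\mu(G)$ be the rank of the cycle space of $G$. We compare graphs by the pair $(\mu(G),\,|V(G)|+|E(G)|)$, ordered lexicographically. A {\it minimal counterexample} is a smallest hereditarily $t$-perfect graph that is not roundable. Its proper subgraphs are roundable. A {\it bead} is a pair of parallel threads of lengths $2$ and $3$.

\begin{lem}\label{reduce}
Let $G$ be a minimal counterexample.
\begin{enumerate}
\item $G$ contains an odd $K_4$ or an odd $K_3^2$. It is $2$-connected and has no clique cutset.
\item Every thread has length at most $3$, and any two parallel threads form a bead.
\item Either $G$ has exactly three branch vertices, or the multigraph formed by its branch vertices and threads is $3$-connected with at least four vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an $m$-admissible weight $w$ with no $m$-colouring. The first assertion of (1) follows from Lemmas \ref{Ge}(1) and \ref{circ}. Any two colourings of a clique differ by a permutation of the colours, so colourings can be glued along a clique cutset, possibly empty. This proves (1). In particular, $G$ has at least three branch vertices.

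Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ share exactly two vertices $u,v$ and each has a further vertex. By (1), the vertices $u,v$ are nonadjacent and each $G_i$ is connected. Hence $\mu(G)=\mu(G_1)+\mu(G_2)+1$. Choose $d$ compatible with $G$, and put the weights (\ref{gadget}) on $Z$.

\medskip
{\it Claim $1$}: If $G_2$ is bipartite, then it is a $u$--$v$ path of length $2$ or $3$.

Let $\varepsilon\in\{0,1\}$ be the parity of the $u$--$v$ paths in $G_2$. We obtain $G_1\cup Z_\varepsilon$ by keeping one such path and shortening it. So this graph is hereditarily $t$-perfect. If the claim fails, it is smaller than $G$, and therefore has a colouring. By Lemma \ref{pin}(2), we have $|A_u\sd A_v|\leqslant d$ if $\varepsilon=0$, and $|A_u\sd A_v|\geqslant d$ if $\varepsilon=1$. In both cases $|A_u\sd A_v|$ is compatible with $G_2$. Lemma \ref{pin}(3) extends the colouring from $G_1$ to $G$, a contradiction.

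\medskip
{\it Claim $2$}: If neither $G_1$ nor $G_2$ is bipartite, then one of them is a $5$-cycle.

There are two disjoint paths from $\{u,v\}$ to an odd cycle of $G_i$. So each $G_i$ has $u$--$v$ paths of both parities, and all four graphs $G_i\cup Z_\varepsilon$ are hereditarily $t$-perfect. A subdivision of $K_4$ in $G_i\cup Z$ cannot contain all of $Z$, since each of its cycles has at least three branch vertices. By Lemma \ref{GS1}, both graphs $G_i\cup Z$ are hereditarily $t$-perfect.

Say $\mu(G_1)\geqslant\mu(G_2)$. If $\mu(G_1)=1$, then $\mu(G)=3$ and $G$ has two edge-disjoint cycles. Such a graph contains neither a subdivision of $K_4$ nor an odd $K_3^2$, contrary to (1). So $\mu(G_1)\geqslant2$, and $G_2\cup Z$ is smaller than $G$.

If $G_1\cup Z$ were also smaller than $G$, then $G_1$ and $G_2$ would both have colourings with $|A_u\sd A_v|=d$, and these could be glued. Hence $\mu(G_2)=1$ and $G_2$ has at most five vertices. By $2$-connectivity, $G_2$ consists of an odd cycle and two disjoint, possibly trivial, paths joining it to $u$ and $v$. If the cycle were a triangle, one of its vertices would have degree $2$ in $G$, giving a clique cutset. Thus $G_2$ is a $5$-cycle.

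\medskip
Claim 1 bounds the length of a thread. An edge parallel to a thread would give a clique cutset, and two parallel threads of equal parity would violate Claim 1. This proves (2). A two-vertex cut in the multigraph of threads would give a decomposition in which each $G_i$ has a branch vertex other than $u,v$. Claims 1 and 2 exclude this, and (3) follows.
\end{proof}

We can now prove the main result.

\begin{thm}\label{T1}
If $G$ is hereditarily $t$-perfect, then $\stab(G)$ has the integer decomposition property.
\end{thm}

\begin{proof}
We must show that $G$ is roundable. Suppose that $G$ is a minimal counterexample. Choose an $m$-admissible weight $w$ with no $m$-colouring, where $m$ is as small as possible. Clearly $m\geqslant2$.

Consider a bead with ends $u,v$, and identify it with $Z$. Choose $d$ compatible with $G$, and replace the weights of the three inner vertices by (\ref{gadget}). The new weight is admissible by Lemma \ref{pin}(2). It still has no colouring. Indeed, a colouring would satisfy $|A_u\sd A_v|=d$, and Lemma \ref{pin}(3) would recolour both threads with their old weights. Treating the beads one at a time, we may assume that all of them carry weights of the form (\ref{gadget}).

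Since $G$ is $t$-perfect, we may fix a fractional $m$-colouring $\lambda$ of $w$.

\medskip
{\it Case $1$}: $G$ has exactly three branch vertices $v_1,v_2,v_3$. Then $G$ contains an odd $K_3^2$, so $\mu(G)\geqslant4$. By Lemma \ref{reduce}(2), each pair $v_i,v_j$ is joined by a bead, say with parameter $d_{ij}$. By (\ref{path}), the sets containing exactly one of $v_i,v_j$ have mass $d_{ij}$. So the sets containing both have the integer mass $(w(v_i)+w(v_j)-d_{ij})/2$.

Let $\tau$ be the mass of the sets containing all three branch vertices. For each $I\subseteq\{v_1,v_2,v_3\}$, inclusion--exclusion expresses the mass of the sets with trace $I$ as an integer plus or minus $\tau$. These eight numbers stay nonnegative when $\tau$ is replaced by $\lfloor\tau\rfloor$. Hence there are subsets $A_{v_i}$ of $[m]$ of sizes $w(v_i)$ with $|A_{v_i}\sd A_{v_j}|=d_{ij}$. They extend along all threads by Lemma \ref{pin}(3), a contradiction.

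\medskip
{\it Case $2$}: $G$ has at least four branch vertices. By Lemmas \ref{reduce} and \ref{Ge}(2), it contains an odd $K_4$. This subgraph uses at most one thread of each bead. Delete one unused thread from every bead, and call the result $G_0$. By Lemma \ref{GS2}, the graph $G_0$ is a pad, an odd $P_9$ or a book.

In these graphs every odd thread is a single edge. Therefore $G$ arises from $G_0$ by adding threads of length $3$, each parallel to an even thread. All even threads have length $2$.

\medskip
{\it Subcase $1$}: $G_0$ is a pad with rim $\Omega$. Regard the added threads as chords. Then $G$ is a graph of the kind studied in Section 3. Condition (P2) follows from Lemma \ref{reduce}(3), and (P3) from Lemma \ref{reduce}(1).

If $s(\Omega)\geqslant2m$, then Theorem \ref{T0} gives $s(C)\geqslant m|\omega(C)|$ for all cycles $C$. So $w$ has a colouring by Lemma \ref{circ}. Hence $s(\Omega)<2m$, and in fact $s(\Omega)\leqslant2m-2$, because $s(\Omega)$ is even.

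Every stable set misses an even number of edges of $\Omega$. By (\ref{slack}), the sets missing none of them have total mass at least $1$. Let $S$ be such a set with $\lambda_S>0$. Its trace on $\Omega$ is $U$ or $W$. Since $G_0$ has an edge inside $U$, the trace is $W$. In each bead we have $u\notin S$ and $s(uq)=0$, which forces $q\in S$ and $q'\notin S$. Thus $S$ is uniquely determined, and $\lambda_S\geqslant1$. Lemma \ref{peel} gives a colouring of $w$, a contradiction.

\medskip
{\it Subcase $2$}: $G_0$ is an odd $P_9$, with even threads $y_ip_iy_{i+3}$ for $i=0,1,2$. Suppose that $G$ has a bead, say between $y_0$ and $y_3$. Its odd thread, the edges $y_3y_4$, $y_4y_5$, $y_5y_0$, and the paths $y_0y_1p_1y_4$ and $y_3y_2p_2y_5$ form a bad $K_4$ by (B1). Hence $G=G_0$.

If $w(y_0)+w(p_0)+w(y_3)\leqslant m$, then any colouring of $G-p_0$ extends to $G$. Otherwise, the sets containing both $y_0$ and $y_3$ have mass at least $1$. They all lie in the stable set $\{y_0,y_3,p_1,p_2\}$, so Lemma \ref{peel} applies. Both alternatives are contradictions.

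\medskip
{\it Subcase $3$}: $G_0$ is a book with at least two pages. A bead on a page would give an odd $h_1$--$h_2$ path of length at least $3$. Add to it a second page, an edge from that page to $c$, and the two even $c$--$h_i$ threads. The result is a bad $K_4$ by (B3). So beads can occur only between $c$ and $h_1$ or $h_2$.

For $i=1,2$, let $h_ip_{ij}t_{ij}$ be the thread of the $j$-th page that ends at $h_i$. Here $t_{ij}$ is adjacent to $c$, and possibly $t_{1j}=t_{2j}$. Put
$$\alpha_{ij}=\max\{0,\ w(h_i)+w(p_{ij})+w(t_{ij})-m\}.$$
The sets containing $h_i$ and $t_{ij}$ have mass at least $\alpha_{ij}$, and they avoid $c$. If $z_i$ is the mass of the sets containing $c$ and $h_i$, we obtain
\begin{gather*}
0\leqslant z_i\leqslant w(h_i)-\alpha_{ij}\quad\text{for all } i,j,\\
w(h_1)+w(h_2)+w(c)-m\leqslant z_1+z_2\leqslant w(c).
\end{gather*}
Moreover, $d=w(c)+w(h_i)-2z_i$ satisfies (\ref{path}) for each $c$--$h_i$ thread. By parity, this is an integer bound on $z_i$. All these conditions are integer bounds on $z_1$, $z_2$ and $z_1+z_2$. Since they have a real solution, they have an integer solution $(z_1',z_2')$.

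Choose $A_c,A_{h_1},A_{h_2}\subseteq[m]$ of the prescribed sizes with $A_{h_1}\cap A_{h_2}=\emptyset$ and $|A_c\cap A_{h_i}|=z_i'$. By Lemma \ref{pin}(3), this choice extends along the $c$--$h_i$ threads. It remains to extend it over each page.

The $j$-th page, its edges to $c$ and the edge $h_1h_2$ form a proper subgraph of $G$. Let $(B_v)$ be a colouring of this subgraph. Choose $X_i\subseteq B_{h_i}\cap B_{t_{ij}}$ of size $\alpha_{ij}$ for $i=1,2$. The sets $X_1,X_2,B_c$ are pairwise disjoint, and $|A_{h_i}\setminus A_c|\geqslant\alpha_{ij}$. After permuting colours, we may assume that $B_c=A_c$ and $X_i\subseteq A_{h_i}$.

Put $A_v=B_v$ on the part of the page from $t_{1j}$ to $t_{2j}$. Then $|A_{h_i}\cap A_{t_{ij}}|\geqslant\alpha_{ij}$, so at least $w(p_{ij})$ colours remain available for $p_{ij}$. Doing this on every page colours $G$, a contradiction. This completes the proof.
\end{proof}

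Let $\chi(G,w)$ be the least $m$ such that $w$ has an $m$-colouring. The theorem computes this number.

\begin{cor}\label{C1}
If $G$ is hereditarily $t$-perfect and $w\neq0$, then
$$\chi(G,w)=\max\left\{w(v),\ \ w(u)+w(v),\ \ \left\lceil\frac{2\sum_{x\in V(C)}w(x)}{|C|-1}\right\rceil\right\},$$
where the three terms range over all vertices $v$, edges $uv$ and odd cycles $C$, respectively.
\end{cor}

\begin{proof}
The right-hand side is the least $m$ for which $w$ is $m$-admissible.
\end{proof}

The constant weight $1$ gives the $3$-colourability proved in \cite{GS}. The constant weight $k$ shows that $G$ maps homomorphically to the Kneser graph $K(2k+1,k)$ whenever its odd cycles have length at least $2k+1$.

\section{Powers of cover ideals}

We now translate Theorem \ref{T1} into algebra. For a graph $G$ with at least one edge, set
$$L_m(G)=\bigcap_{e\in E(G)}\p_e^{\,m}\ \cap\ \bigcap_C\p_C^{\,m(|C|+1)/2},$$
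where $C$ runs over the induced odd cycles, triangles included.

\begin{lem}\label{dict}
$G$ is roundable if and only if $J(G)^m=L_m(G)$ for all $m\geqslant1$.
\end{lem}

\begin{proof}
The ideal $J(G)$ is generated by the squarefree monomials of the vertex covers of $G$, which are the complements of the stable sets. A vertex cover contains at least $(|C|+1)/2$ vertices of an odd cycle $C$. Hence $J(G)^m\subseteq L_m(G)$.

The vertices of a non-induced odd cycle can be partitioned into a shorter odd cycle and some edges. So $\mathbf x^a\in L_m(G)$ if and only if
\begin{equation}\label{exp}
a_u+a_v\geqslant m\quad\text{and}\quad\sum_{v\in V(C)}a_v\geqslant\frac{m(|C|+1)}2
\end{equation}
for all edges $uv$ and all odd cycles $C$. If $a_v\geqslant m$ for some vertex $v$ of $C$, then the inequality for $C$ follows from the edge inequalities, because $C-v$ has a perfect matching.

Consequently, $L_m(G)$ is generated by monomials $\mathbf x^a$ with all $a_v\leqslant m$. For any exponent vector with these bounds, put $w(v)=m-a_v$. Then $\mathbf x^a\in L_m(G)$ exactly when $w$ is $m$-admissible. Also $\mathbf x^a\in J(G)^m$ exactly when there are $m$ stable sets covering each $v$ at least $w(v)$ times. Since subsets of stable sets are stable, this means that $w$ has an $m$-colouring.
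\end{proof}

\begin{thm}\label{T2}
Let $G$ be hereditarily $t$-perfect with at least one edge. Then $J(G)^m=L_m(G)$ for all $m\geqslant1$, and this primary decomposition is minimal for $m\geqslant2$. In particular, $J(G)$ is normal, and for all $m\geqslant2$,
$$\ass(R/J(G)^m)=\{\p_e\mid e\in E(G)\}\cup\{\p_C\mid C\text{ an induced odd cycle}\}.$$
\end{thm}

\begin{proof}
The equality follows from Theorem \ref{T1} and Lemma \ref{dict}. Powers of monomial prime ideals are primary and integrally closed, so $J(G)$ is normal. The $\p_e$ are the minimal primes of $J(G)$, so their components cannot be omitted.

Let $m\geqslant2$, and let $C$ be an induced cycle of length $2k+1$. Choose a vertex cover $T$ of $C$ of size $k+1$. Put $a_v=m-1$ on $T$, $a_v=1$ on $V(C)\setminus T$, and $a_v=m$ outside $C$. All edge inequalities in (\ref{exp}) hold. Every other induced odd cycle has a vertex outside $C$, so its inequality holds as well. However,
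$$\sum_{v\in V(C)}a_v=m(k+1)-1.$$
Thus the component of $C$ cannot be omitted either.
\end{proof}

Finally, the hypothesis of Theorem \ref{T2} is the weakest possible among those that pass to subgraphs.

\begin{cor}\label{C2}
The following conditions on a graph $G$ are equivalent.
\begin{enumerate}
\item $G$ contains no bad $K_4$.
\item Every subgraph $H$ is $t$-perfect, and $\stab(H)$ has the integer decomposition property.
\item $J(H)^m=L_m(H)$ for every subgraph $H$ with at least one edge and every $m\geqslant1$.
\end{enumerate}
\end{cor}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma \ref{GS1}(1) and Theorem \ref{T1}. Conditions (2) and (3) are equivalent by Lemma \ref{dict}.
\end{proof}

It is not enough that $G$ itself be $t$-perfect. On the graph of Laurent and Seymour, the constant weight $1$ is $3$-admissible and has no $3$-colouring, so $J(G)^3\neq L_3(G)$.

\end{document}
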